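\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,graphicx,hyperref,enumerate}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\Aut}{\mathrm{Aut}} \newcommand{\bbF}{\mathbb{F}}
\newcommand{\Cen}{\mathbf{C}} \newcommand{\End}{\mathrm{End}} \newcommand{\G}{\mathrm{G}}
\newcommand{\GaL}{\mathrm{\Gamma L}} \newcommand{\GL}{\mathrm{GL}} \newcommand{\GU}{\mathrm{GU}}
\newcommand{\Ho}{\mathrm{H}^1} \newcommand{\Hom}{\mathrm{Hom}} \newcommand{\J}{\mathrm{J}}
\newcommand{\lefthat}{\scalebox{1.3}[1]{\text{$\hat{~}$}}}
\newcommand{\M}{\mathrm{M}} \newcommand{\N}{\mathrm{N}} \newcommand{\Nor}{\mathbf{N}}
\newcommand{\Out}{\mathrm{Out}} \newcommand{\Pa}{\mathrm{P}} \newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSp}{\mathrm{PSp}} \newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\Sp}{\mathrm{Sp}} \newcommand{\SU}{\mathrm{SU}}
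\newcommand{\Suz}{\mathrm{Suz}} \newcommand{\Sy}{\mathrm{S}} \newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Unitary factorizations via unit vectors]{Factorizations of almost simple unitary groups via orbits on unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the classification, due to Li, Wang and Xia, of the factorizations of almost simple unitary groups with two nonsolvable factors. The proof starts from the maximal factorizations and Hering's theorem, and uses no computer calculation. It also supplies a few cases, with socle $\PSU_4(3)$, $\PSU_6(2)$ or $\PSU_{12}(2)$, that the original statement omits.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is \emph{factorized} by two subgroups $H$ and $K$, its \emph{factors}, if $G=HK$. Suppose that $G$ is \emph{almost simple}, so that $L\leqslant G\leqslant\Aut(L)$ for a nonabelian simple group $L$, the \emph{socle}. Then only factors not containing $L$ are of interest. We consider the following part of a question of Wielandt~\cite{Wielandt}.

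\begin{problem}\label{Prb}
Determine the factorizations of almost simple unitary groups with two nonsolvable factors.
\end{problem}

Liebeck, Praeger and Saxl~\cite{LPS1990} found the factorizations with maximal factors, and those with a solvable factor are treated in~\cite{BL,FLLWXZ,LX}. An answer to Problem~\ref{Prb} was given by Li, Wang and Xia~\cite{LWX-Unitary}. They take the candidates for the solvable residuals $H^{(\infty)}$ and $K^{(\infty)}$ from~\cite[Theorem~4.1]{LWX}, calculate $H\cap K$ with the help of~\cite{LWX-Linear}, and use \textsc{Magma} for three small socles. Their later paper with Guralnick~\cite{GLWX} also works with intersections and \textsc{Magma}. It goes on to analyze the group $P$ in part~(b) below, a refinement that we do not pursue. Our proof uses no result of these four papers.

Following~\cite{LWX-Unitary}, a pair of groups $(H,K)$ \emph{tightly contains} $(X,Y)$ if $H\geqslant X$, $K\geqslant Y$, $H^{(\infty)}=X^{(\infty)}$ and $K^{(\infty)}=Y^{(\infty)}$. A hat denotes the image modulo scalars.

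\begin{theorem}\label{Thm}
Let $G$ be almost simple with socle $L=\PSU_n(q)$, where $n\geqslant3$ and $(n,q)\neq(3,2)$. For nonsolvable subgroups $H$ and $K$ of $G$ not containing $L$, we have $G=HK$ if and only if $G/L=(HL/L)(KL/L)$ and, up to interchanging $H$ and $K$, one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $(H,K)$ tightly contains an $\Aut(L)$-conjugate of a pair $(X,Y)$ in Table~$\ref{Tab}$;
\item $n=2m$, $K^{(\infty)}=\SU_{2m-1}(q)$, $H^{(\infty)}=\lefthat(P.S)\leqslant\Pa_m[L]$ with $1<P<R$, and $HK\supseteq R$. Here $R=q^{m^2}$ is the unipotent radical of $\Pa_m[L]$, and $S$ is $\SL_a(q^{2b})$ or $\Sp_a(q^{2b})$ with $m=ab$, or $\G_2(q^{2b})$ with $m=6b$ and $q$ even.
\end{enumerate}
\end{theorem}

\begin{remark}
Each row of Table~\ref{Tab} is defined in, or just after, the lemmas named in its last column, and satisfies $L\leqslant Z=XY$. Theorem~\ref{Thm} is~\cite[Theorem~1.2]{LWX-Unitary} with the following corrections, without which it would be false.
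\begin{enumerate}[{\rm(I)}]
\item Rows~19 and~20 are added. The pair of solvable residuals in Row~19 occurs nowhere else in the theorem, and the group $X$ in Row~20 does not contain $\G_2(2)$.
\item In Row~5 with $m=3$ and in Row~17, the group $X$ need not lie in a Levi complement. See Lemma~\ref{LemComplement} and the remark ending Section~\ref{SecProof}.
\item The misprint $\SU_{m-1}(q)$ in part~(b) is corrected, and Row~13 is written as in~\cite[Lemma~5.5]{LWX-Unitary} rather than as in the table there.
\end{enumerate}
We have not compared these cases with the tables of~\cite{GLWX}, and claim no priority for them.
\end{remark}

\begin{table}[htbp]
\caption{The pairs $(X,Y)$}\label{Tab}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Row & $Z$ & $X$ & $Y$ & Remarks & Lemma\\
\hline
1 & $\PSU_{2m}(q)$ & $\lefthat(q^{m^2}{:}\SL_a(q^{2b}))$ & $\SU_{2m-1}(q)$ & $m=ab$ & \ref{LemRadical}\\
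2 & $\PSU_{2m}(q)$ & $\lefthat(q^{m^2}{:}\Sp_a(q^{2b}))$ & $\SU_{2m-1}(q)$ & $m=ab$ & \ref{LemRadical}\\
3 & $\PSU_{2m}(q)$ & $\lefthat(q^{m^2}{:}\G_2(q^{2b}))$ & $\SU_{2m-1}(q)$ & $m=6b$, $q$ even & \ref{LemRadical}\\
\hline
4 & $\PSU_{2m}(2)$ & $(\SL_m(4).2)/d$, $\Sp_m(4).2$ & $\SU_{2m-1}(2)$ & $d=(m,3)$ & \ref{LemLevi}\\
5 & $\PSU_{2m}(2).2$ & $(\SL_m(4).2)/d$, $\Sp_m(4).2$ & $\SU_{2m-1}(2).2$ & $d=(m,3)$ & \ref{LemLevi}, \ref{LemComplement}\\
6 & $\PSU_{2m}(4).4$ & $(\SL_m(16).4)/d$, $\Sp_m(16).4$ & $\SU_{2m-1}(4).4$ & $d=(m,5)$ & \ref{LemLevi}\\
\hline
7 & $\PSU_{2m}(q)$ & $\PSp_{2m}(q)$ & $\SU_{2m-1}(q)$ & & \ref{LemSp}\\
8 & $\PSU_6(q)$ & $\G_2(q)$ & $\SU_5(q)$ & $q$ even & \ref{LemSp}\\
\hline
9 & $\PSU_4(3).2$ & $3^4{:}(\A_5\times2)$ & $\PSL_3(4).2$ & & \ref{LemU43}\\
10 & $\PSU_4(3)$ & $\PSp_4(3)$ & $\PSL_3(4)$ & & \ref{LemU43}\\
11 & $\PSU_4(3).\mathcal{O}$ & $\PSL_2(7).\mathcal{O}$ & $(3^4{:}\A_6).\mathcal{O}$ & $\mathcal{O}\in\{4,2^2\}$ & \ref{LemLines}\\
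12 & $\PSU_4(3).2$ & $\PSL_3(4).2$ & $(3^4{:}\A_6).2$ & & \ref{LemU43}\\
13 & $\PSU_4(5).2$ & $5^4{:}(\PSL_2(25).8)$ & $(3.\A_7).2$ & & \ref{LemLines}\\
14 & $\PSU_6(2)$ & $\PSU_4(3)$, $\M_{22}$ & $\SU_5(2)$ & & \ref{LemSporadic}\\
15 & $\PSU_9(2)$ & $\J_3$ & $2^{1+14}{:}\SU_7(2)$ & & \ref{LemSporadic}\\
16 & $\PSU_{12}(2)$ & $\Suz$, $\G_2(4).2$ & $\SU_{11}(2)$ & & \ref{LemSporadic}, \ref{LemLevi}\\
17 & $\PSU_{12}(2).2$ & $\G_2(4).2$ & $\SU_{11}(2).2$ & & \ref{LemLevi}, \ref{LemComplement}\\
18 & $\PSU_{12}(4).4$ & $\G_2(16).4$ & $\SU_{11}(4).4$ & & \ref{LemLevi}\\
\hline
19 & $\PSU_4(3).2$ & $3^4{:}(\A_5\times2)$, $3^4{:}\Sy_5$ & $\SU_3(3).2$ & & \ref{LemU43}\\
20 & $\PSU_6(2).2$ & $\G_2(2)'\times2$ & $\SU_5(2).2$ & & \ref{LemSp}\\
\hline
\end{tabular}}
\end{table}

In almost every factorization one factor fixes a nonsingular point, so the other lifts to a group transitive on unit vectors. Three descriptions of the unit vectors make the infinite families visibly transitive, with no need to find $H\cap K$. For the converse, the same descriptions lead to the single condition that $q^{c-1}$ divides $cf$, where $q=p^f$. This condition explains the appearance of $q=2$ and $q=4$.

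Several ingredients are borrowed. Candidates for the groups transitive on nonsingular points are listed in~\cite[Lemma~4.3]{LPS2010} and~\cite[Theorem~4.1]{GGP}. We do not use these lists, but share with them and with~\cite{LWX} the plan of combining~\cite{LPS1990} with Hering's theorem. The descent to odd dimension in Step~1 of the proof comes from~\cite{LWX}. Lemma~\ref{LemTrace} adapts a count familiar from antiflag transitive groups~\cite{CK}, and part of Lemma~\ref{LemSplit} is in the spirit of~\cite{AG}.

\section{Preliminaries}

We begin with some well-known facts; part~(b) is~\cite[Lemma~2(i)]{LPS1996}.

\begin{lemma}\label{LemBasic}
Let $G$ be almost simple with socle $L$, and let $H,K\leqslant G$.
\begin{enumerate}[{\rm (a)}]
\item $G=HK$ if and only if $HK\supseteq L$ and $G/L=(HL/L)(KL/L)$.
\item If $G=HK$, then $G^*=HL\cap KL$ is the product of $H^*=H\cap G^*$ and $K^*=K\cap G^*$, and $H^*L=K^*L=G^*$.
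\item If $G=HK$ and $g\in G$, then the pair $(H,K^g)$ is conjugate to $(H,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions in~(a) are necessary, and they give $G=HLK\subseteq HK$. If $hk\in G^*$ with $h\in H$ and $k\in K$, then $h\in KL$ and $k\in HL$. Together with Dedekind's law this gives~(b). For~(c), write $g=kh$ and conjugate by $h$.
\end{proof}

As usual, $\Pa_i$ and $\N_1$ denote the stabilizers of a totally isotropic $i$-space and of a nonsingular point. The ambient group is shown in brackets when needed.

\begin{theorem}[{\cite[Theorem~A]{LPS1990}}]\label{ThmLPS}
Let $G$ be almost simple with socle $L=\PSU_n(q)$, $n\geqslant3$, and let $G=AB$ with $A$ and $B$ maximal and not containing $L$. Up to interchanging $A$ and $B$, one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $n=2m$, $B=\N_1$, and $A$ is $\Pa_m$, or the normalizer of $\PSp_{2m}(q)$, or, with $q\in\{2,4\}$, the stabilizer of a pair of complementary totally isotropic subspaces.
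\item $(n,q)$, $A\cap L$ and $B\cap L$ are as follows.
\[
\begin{array}{ccc|ccc}
(n,q)&A\cap L&B\cap L&(n,q)&A\cap L&B\cap L\\ \hline
(3,3)&\PSL_2(7)&\Pa_1&(4,3)&\PSL_3(4)&\Pa_1,\ \Pa_2,\ \PSp_4(3)\\
(3,5)&\A_7&\Pa_1&(6,2)&\PSU_4(3).2,\ \M_{22}&\N_1\\
(3,8)&19{:}3&\Pa_1&(9,2)&\J_3&\Pa_1\\
(4,2)&3^3{:}\Sy_4&\Pa_2&(12,2)&\Suz&\N_1
\end{array}
\]
\end{enumerate}
Each entry in~{\rm(b)} occurs for some $G$. It satisfies $L=(A\cap L)(B\cap L)$, except for $(n,q)=(3,8)$ and for the pair $(\PSL_3(4),\Pa_2)$.
\end{theorem}

Call a linear group $S$ on $M=\bbF_Q^a$, where $a\geqslant2$, \emph{natural over $\bbF_Q$} if it is $\SL_a(Q)$, $\Sp_a(Q)$, or $\G_2(Q)$ with $a=6$ and $Q$ even. For $0\neq w\in M$, let $O_w$ be the unipotent radical of the parabolic subgroup $S_{\langle w\rangle}$. We use three standard properties.
\begin{enumerate}[(S1)]
\item $S$ is transitive on nonzero vectors, and $O_w$ is regular on the linear forms taking the value $1$ at $w$. (Their kernels correspond to the opposite parabolic subgroups.)
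\item If $a\geqslant3$ and $Q\geqslant4$, then $S_w$ is perfect, by the commutator relations.
\item $\End_S(M)=\bbF_Q$, and the index of $S$ in its normalizer in $\GL_a(Q)$ divides $Q-1$.
\end{enumerate}

\begin{theorem}[Hering~\cite{Hering}; see~{\cite[Appendix~1]{Liebeck}}]\label{ThmHering}
Let $M$ be a vector space of order $q^{2m}$ over a field $k$, where $m\geqslant2$ and $(m,q)\neq(2,2)$. Let $H\leqslant\GaL(M)$ be nonsolvable and transitive on points, and let $S=H^{(\infty)}$. Then one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $S$ is natural over a field containing $k$;
\item $k=\bbF_2$, $|M|=2^6$ and $S=\G_2(2)'$, which is transitive on nonzero vectors;
\item $|H|_3=3$, and either $(|M|,S)=(3^4,\SL_2(5))$, or $k=\bbF_3$ and $(|M|,S)$ is $(3^4,2^{1+4}.\A_5)$ or $(3^6,\SL_2(13))$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{LemForm}
A linear group transitive on the nonzero vectors of a finite vector space preserves no nonzero Hermitian form in dimension at least $2$, and no nonzero quadratic form in dimension at least $3$.
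\end{lemma}

\begin{proof}
Such a form has both singular and nonsingular nonzero vectors.
\end{proof}

Maximal subgroups, centralizer orders and $2$-modular character degrees of individual groups are quoted from~\cite{BHR,Atlas,ModAtlas,KL} where they are used.

\section{Notation}

Let $q=p^f$ with $p$ prime, let $F=\bbF_{q^2}$, and let $V=F^n$ carry a nondegenerate Hermitian form $\beta$, linear in the first variable. Let $\Gamma$ be the group of semilinear bijections $g$ with $\beta(x^g,y^g)=\beta(x,y)^\sigma$, where $\sigma$ is the field automorphism of $g$. Its scalars form a group $\mu$ of order $q+1$, and a bar denotes the image in $\Gamma/\mu=\Aut(L)$. Let
\[
\Omega=\{x\in V:\beta(x,x)=1\}
\]
be the set of \emph{unit vectors}, and let $v\in\Omega$. The nonsingular points correspond to the orbits of $\mu$ on $\Omega$. If $D\leqslant\Gamma$ is transitive on $\Omega$, then $Z=XY$ for
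\begin{equation}\label{EqnPair}
Z=\overline{\SU(V)D},\qquad X=\overline{D},\qquad Y=\overline{(\SU(V)D)_v}.
\end{equation}
We say that $D$ \emph{defines} this pair $(X,Y)$.

For $n=2m$, take a standard basis $e_1,f_1,\dots,e_m,f_m$ and put
\[
U=\langle e_1,\dots,e_m\rangle,\qquad W=\langle f_1,\dots,f_m\rangle,\qquad M=V/U.
\]
Elements of $M$ are viewed as subsets of $V$. The form $\beta$ identifies $U$ with the dual of $M$, twisted by the $q$th power map. Let $\phi$ raise all coordinates to the $p$th power, let the linear map $\gamma$ interchange each $e_i$ with $f_i$, and let $\delta$ generate the diagonal subgroup of $\Out(L)$.

We have $\Gamma_U=R{:}T\langle\phi\rangle$, where $R=q^{m^2}$ is the pointwise stabilizer of $U$ and $T=\GL_m(q^2)$ stabilizes $U$ and $W$. The group $T\langle\phi\rangle$ acts on $M$ as $\GaL(M)$. The group $R$ is regular on the totally isotropic complements to $U$, and as a $T$-module it is the space of Hermitian forms on $M$.

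Finally, fix $\zeta\in F\setminus\bbF_q$, put $\theta=\zeta^q-\zeta$, and let $V_0$ be the $\bbF_q$-span of the vectors $\theta e_i$ and $f_i$. The restriction $\beta_0$ of $\theta\beta$ to $V_0$ is a nondegenerate alternating form over $\bbF_q$. This gives the subgroup $\Sp(V_0)=\Sp_{2m}(q)$ of $\SU(V)$, which is normalized by $\phi$.

\section{Infinite families of $(X,Y)$ in Table~\ref{Tab}}\label{SecInfinite}

Throughout this section $n=2m$. The groups $R{:}S$ of the first lemma define Rows~1--3.

\begin{lemma}\label{LemRadical}
The orbits of $R$ on $\Omega$ are the sets $\Omega\cap w$ with $0\neq w\in M$, and each has size $q^{2m-1}$. Hence $R{:}S$ is transitive on $\Omega$ whenever $S\leqslant T$ is natural over some $\bbF_{q^{2b}}$.
\end{lemma}

\begin{proof}
The norm $x\mapsto\beta(x,x)$ is a nonconstant $\bbF_q$-affine function on $w$, which gives the size. For $x,y\in\Omega\cap w$, the map fixing $U$ pointwise and sending $x$ to $y$ is an isometry of $U\oplus\langle x\rangle$. By Witt's theorem it extends to an element of $R$.
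\end{proof}

For even $q$ we choose the natural subgroups of $T$ over $F$ in their usual matrix form, closed under transposition and field automorphisms. They are then normalized by $\phi$ and by $\gamma\in\SU(V)$.

\begin{lemma}\label{LemLevi}
Let $q\in\{2,4\}$, and let $S\leqslant T$ be natural over $F$. Then $S$ has $q$ orbits on $\Omega$. For $C\leqslant\langle\phi,\gamma\rangle$, the group $SC$ is transitive on $\Omega$ if and only if $C$ contains $\phi$ or $\psi$, where $\psi=\gamma$ if $q=2$ and $\psi=\phi\gamma$ if $q=4$.
\end{lemma}

\begin{proof}
By (S1), the orbits of $S$ on $\Omega$ are the sets
\[
\Omega_t=\{u+w:u\in U,\ w\in W,\ \beta(u,w)=t\}\quad\text{with }t+t^q=1.
\]
The maps $\phi$ and $\gamma$ send $\Omega_t$ to $\Omega_{t^2}$ and $\Omega_{t^q}$. The polynomial $t^q+t+1$ is irreducible over $\bbF_2$, so $\phi$ induces a $q$-cycle, and $\gamma$ induces its $f$th power.
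\end{proof}

The groups $S\langle\phi\rangle$ and $S\langle\psi\rangle$ define Rows~4--6 and the entries involving $\G_2$ in Rows~16--18. For $S=\SL_3(4)$ in Row~5 and $S=\G_2(4)$ in Row~17, we also admit every group $D$ of the next lemma.

\begin{lemma}\label{LemComplement}
Let $q=2$, and let $S\leqslant T$ be natural over $F$. Then every complement $D$ to $R$ in $R{:}S\langle\phi\rangle$ is transitive on $\Omega$.
\end{lemma}

\begin{proof}
Identify $D$ with $S\langle\phi\rangle$ through its action on $M$, and let $w=f_1+U$. The subgroup $O_w\langle\phi\rangle$ has order $2^{2m-1}=|\Omega\cap w|$. So it suffices to show that $\beta(x,x)=0$ whenever an involution $t$ of this subgroup fixes a vector $x\in w$.

Let $t\in O_w$. By (S1), every linear form on $M$ fixed by $t$ vanishes at $w$. Hence $w\in[M,t]$, that is, $x=y+y^t+u$ with $y\in V$ and $u\in U$. Then $t$ fixes $u$, and so fixes the form $\beta(\,\cdot\,,u)$ on $M$, whence $\beta(x,u)=0$. Thus $\beta(x,x)=\beta(x,y)+\beta(x,y^t)=0$.

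Let $t\notin O_w$. By Lang's theorem $t$ is conjugate to $\phi$ in $D$, so $\Cen_D(t)$ is transitive on the nonzero vectors of $\Cen_M(t)\cong\bbF_2^m$. On $\Cen_V(t)$ the form $\beta$ takes values in $\bbF_2$, so the norm is additive there. It induces a $\Cen_D(t)$-invariant linear form on $\Cen_V(t)/\Cen_U(t)=\Cen_M(t)$, which must be zero.
\end{proof}

The transitive groups in the last lemma of this section define Rows~7, 8 and~20.

\begin{lemma}\label{LemSp}
The group $\Sp(V_0)$ is transitive on $\Omega$, and so is its subgroup $\G_2(q)$ when $m=3$ and $q$ is even. For $(m,q)=(3,2)$, the transitive subgroups of $\G_2(2)\times\langle\phi\rangle$ containing $\G_2(2)'$ are those containing $\G_2(2)$ or $\G_2(2)'\times\langle\phi\rangle$.
\end{lemma}

\begin{proof}
For $x,y\in V_0$, the norm of $x+\zeta y$ is $\beta_0(x,y)$. Thus $\Omega$ is the set of hyperbolic pairs $(x,y)$ of $V_0$, and (S1) gives the first assertion.

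The stabilizer of $\langle x,y\rangle$ in $\G_2(2)$ is the product of a long and a short root subgroup $\SL_2(2)$. The former fixes $x$ and $y$ and lies in $\G_2(2)'$. The latter induces $\SL(\langle x,y\rangle)$, and its involutions lie outside $\G_2(2)'$. Hence $\G_2(2)'$ has two orbits, represented by $(x,y)$ and $(x+y,y)$. They are interchanged by $\phi$, as $\zeta^2=\zeta+1$.
\end{proof}

\section{Sporadic cases of $(X,Y)$ in Table~\ref{Tab}}\label{SecSporadic}

For the first two lemmas let $n=4$ and $q\in\{3,5\}$, and call a totally isotropic $2$-space a \emph{line}. The group $\Out(L)=\langle\delta,\phi\rangle$ is dihedral of order $8$ or $4$, respectively. An element of $T$ of prime order $(q^2+1)/2$ is irreducible on $R$. Let $J=\PSL_2(7)$ or $3.\A_7$, respectively, be a subgroup of $\SU(V)_v=\SU_3(q)$, identified with its image in $L$.

\begin{lemma}\label{LemLines}
Let $N=\Nor_{\Aut(L)}(J)$. Then $N/J$ maps isomorphically onto $\Out(L)$. A group $K$ with $J\leqslant K\leqslant N$ is transitive on lines if and only if $KL/L$ contains $\langle\delta\rangle$ or $\langle\delta^2,\delta\phi\rangle$.
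\end{lemma}

\begin{proof}
As $N$ fixes $\langle v\rangle$, we may view it inside $\Gamma_v\cong\N_1[\Aut(L)]$. Let $C$ be the group of \emph{homologies} with centre $\langle v\rangle$, that is, the $q+1$ elements of $\Gamma_v$ that are scalar on $v^\perp$. By~\cite{Atlas}, $N=JC\langle\tau\rangle$, where $\tau\notin\GU(V)$ is an involution and $J\langle\tau\rangle=\PGL_2(7)$ or $3.\Sy_7$. Determinants show that $C$ maps onto $\langle\delta\rangle$. Since $|JC:J|=|\delta|$, the first assertion follows.

Each line meets $v^\perp$ in one of its $q^3+1$ isotropic points, and $J$ is transitive on these points by Theorem~\ref{ThmLPS}. The group $C$ is regular on the $q+1$ lines through such a point $x$. An element of $J_x$ with eigenvalue $\lambda$ on $x$ acts on these lines as the scalar $\lambda^{q-1}$ in $C$ does. We have $|J_x|=6$ or $60$, and the elements with $\lambda=1$ form a $p$-group, so $\lambda$ ranges over a group of order $2$ or $12$. Hence $J$ has $4$ or $2$ orbits on lines, and $N/J$ permutes them transitively with stabilizer of order~$2$.

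The vectors of $v^\perp$ fixed by $\tau$ form an orthogonal $3$-space over $\bbF_q$. Adjoining a suitable multiple of $v$ gives a $4$-space of plus type. The semilinear involution fixing this $4$-space pointwise is conjugate to $\phi$, normalizes $J$ and fixes a line. So $K$ is transitive if and only if $(KL/L)\langle\phi\rangle=\Out(L)$, which is the stated condition.
\end{proof}

Rows~11 and~13 consist of $\Nor_Z(J)$ and $\Pa_2[Z]$, where $Z/L=\langle\delta\rangle$ or $\langle\delta^2,\delta\phi\rangle$.

Now let $q=3$. By~\cite{Atlas}, $L$ has two classes of subgroups $\PSp_4(3)$ and two classes of subgroups $\PSL_3(4)$. Their normalizers in $\Aut(L)$ map onto the four-groups $\langle\delta^2,\phi\rangle$ and $\langle\delta^2,\delta\phi\rangle$, respectively, and the normalizer of $\PSL_3(4)$ is almost simple. In $\Pa_2[\Aut(L)]=R{:}(\GaL_2(9)/\mu)$, a central element $s$ of order $8$ in $T$ represents $\delta^2$. Hence
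\[
\Pa_2[L]=3^4{:}\A_6,\qquad\Pa_2[L\langle\delta^2\rangle]=3^4{:}(\A_6\times2),\qquad\Nor_{\Aut(L)}(3^4{:}\A_5)=3^4{:}(\Sy_5\times2),
\]
and the last group maps onto $\langle\delta^2,\phi\rangle$. The four parts of the next lemma give Rows~10, 12, 9 and~19, in that order. In Rows~12 and~19 we take $Y=\Pa_2[Z]$ and $Y=\N_1[Z]$.

\begin{lemma}\label{LemU43}
Let $L=\PSU_4(3)$.
\begin{enumerate}[{\rm (a)}]
\item $L$ is the product of any subgroup $\PSp_4(3)$ and any subgroup $\PSL_3(4)$.
\item A subgroup $\PSL_3(4)$ has two orbits on lines, with stabilizer $\A_6$. Exactly two of its three extensions $\PSL_3(4).2$ are transitive, and the one in $L\langle\delta^2\rangle$ is among them.
\item $L\langle\delta^2\rangle$ is the product of its subgroups $3^4{:}(\A_5\times2)$ and $\PSL_3(4).2$.
\item $3^4{:}\A_5$ has two orbits on nonsingular points. They are interchanged by $3^4{:}(\A_5\times2)$ and by exactly one of the two extensions $3^4{:}\Sy_5$.
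\end{enumerate}
\end{lemma}

\begin{proof}
(a) One of the four pairs of classes factorizes $L$, by Theorem~\ref{ThmLPS}. Since $\Out(L)$ is the product of its two four-groups, it is transitive on these pairs.

(b) By Theorem~\ref{ThmLPS}, $\PSL_3(4).2^2$ is transitive on the $112$ lines. So a line stabilizer in $\PSL_3(4)$ is a proper subgroup of order divisible by $45$, and the only such subgroups are $\A_6$. This gives two orbits and two transitive extensions. If the extension in $L\langle\delta^2\rangle$ were intransitive, its line stabilizer $\A_6.2$ would embed in $\A_6\times2$. However, no involution of $\Aut(\PSL_3(4))$ centralizes a subgroup $\A_6$.

(c) By~(b), the second factor is transitive on lines, and its line stabilizer $\A_6$ complements $R$ in $\Pa_2[L]$. This $\A_6$ therefore supplements the first factor in $3^4{:}(\A_6\times2)$.

(d) The group $\SL_2(5)$ is transitive on the $10$ points of $M$. A point stabilizer has order $12$ and induces the scalars $\mu$ on that point. So $\SL_2(5)\mu$ has two orbits on $M\setminus\{0\}$, interchanged by $s$. Now apply Lemma~\ref{LemRadical}.
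\end{proof}

\begin{lemma}\label{LemSporadic}
Let $A$ and $B$ be as in Theorem~$\ref{ThmLPS}${\rm(b)} with $n\in\{6,9,12\}$. Then $L=XY$ for $X=A^{(\infty)}$ and $Y=B\cap L$. If $X=\PSU_4(3)$, then $X\cap Y=3^4{:}\A_5$.
\end{lemma}

\begin{proof}
Only $X=\PSU_4(3)$ needs comment. Here $X.2$ is transitive on the $672$ nonsingular points, so $|X:X\cap Y|=672$ or $336$. Then $3^5\cdot5$ divides $|X\cap Y|$, which places $X\cap Y$ in $3^4{:}\A_6$ with index $6$ or $3$. It meets the irreducible subgroup $3^4$ nontrivially, hence contains it, and so equals $3^4{:}\A_5$. Its index in $X$ is $672$.
\end{proof}

\section{Proof of Theorem~\ref{Thm}}\label{SecProof}

Sections~\ref{SecInfinite} and~\ref{SecSporadic} show that part~(a) of the theorem implies $HK\supseteq L$. So does part~(b), since Lemma~\ref{LemRadical} then gives
\[
L=H^{(\infty)}RK^{(\infty)}\subseteq H(HK)K=HK.
\]
By Lemma~\ref{LemBasic}(a), this proves sufficiency.

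For necessity we first study groups transitive on $\Omega$. Observe that for an integer $c\geqslant2$,
\begin{equation}\label{EqnKey}
q^{c-1}\text{ divides }cf\quad\Longrightarrow\quad c=2\text{ and }q\in\{2,4\},
\end{equation}
because $q^{c-1}\geqslant2^{f(c-1)}\geqslant2f(c-1)\geqslant cf$.

\begin{lemma}\label{LemTrace}
Let $H\leqslant\Gamma$ be transitive on $\Omega$. Suppose that $H$ normalizes a field $E\supseteq\bbF_q$ of self-adjoint linear maps of $V$, with $|E|=q^c$, $c\geqslant2$ and $\dim_EV\geqslant2$. Then $c=2$ and $q\in\{2,4\}$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace from $E$ to $\bbF_q$, and define $\kappa\colon V\to E$ by
\[
\Tr(e\kappa(x))=\beta(xe,x)\quad\text{for all }e\in E.
\]
Then $\kappa$ is a quadratic form over $E$, and it is nondegenerate because $\Tr(\kappa(x))=\beta(x,x)$. Hence $\kappa$ is surjective, and maps $\Omega$ onto the $q^{c-1}$ elements of trace~$1$. The definition gives $\kappa(x^h)=h^{-1}\kappa(x)h$ for $h\in H$. So the group $\Aut(E)$, of order $cf$, is transitive on these elements, and~\eqref{EqnKey} applies.
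\end{proof}

The next lemma uses two known vanishing results. First, $\Ho(\SL_k(Q),\bbF_Q^k)=0$ for $k\geqslant3$ and $Q\geqslant4$~\cite{CPS}. Second, every extension of one $2$-dimensional irreducible module of $\SL_2(2^e)$ in characteristic $2$ by another splits~\cite{Alperin}.

\begin{lemma}\label{LemSplit}
Let $n=2m$ and $q\in\{2,4\}$. Let $S\leqslant\GU(V)_U$ act faithfully on $M$ as a natural group over $F$, other than $\SL_3(4)$ and $\G_2(4)$. Then $U$ has a unique $S$-invariant complement, and this complement is totally isotropic.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemForm}, an invariant complement is totally isotropic and $\Cen_R(S)=1$. So only existence is in question. Put $Q=q^2$. If $S=\SL_3(16)$, then a central element of order $3$ acts as different scalars on $U$ and $M$, and we take an eigenspace.

Let $S=\SL_m(Q)$ with $m\geqslant4$. For $0\neq w\in M$, write $S_w=O_w{:}S_1$ with $S_1=\SL_{m-1}(Q)$, and let $U_1=U\cap w^\perp$. As $\Ho(S_1,U_1)=0$, restriction embeds $\Ho(S_w,U_1)$ in $\Hom_{S_1}(O_w,U_1)$, a group of order $Q$. Since $\Cen_U(S_w)=0$, the connecting map $U/U_1\to\Ho(S_w,U_1)$ is injective, and so bijective. Also $\Ho(S_w,U/U_1)=0$ by (S2). Thus $\Ho(S_w,U)=0$, and $S_w$ fixes a unique vector $\pi(w)\in w$. Put $\pi(0)=0$. The map $\pi$ commutes with $S$ and with scalars. It is additive, because $\pi(w+w')-\pi(w)-\pi(w')$ lies in $\Cen_U(S_{w,w'})$, which is zero for $m\geqslant4$. Its image is the required complement.

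Finally, let $S=\Sp_{2k}(Q)$ or $\G_2(16)$. Let $I\cong\SL_2(Q)$ be the diagonal subgroup of $\Sp_2(Q)^k$ or a short root subgroup $\SL_2(16)$, respectively. Both $M$ and $U$ are direct sums of $2$-dimensional irreducible $I$-modules, so $I$ stabilizes a complement $W'$ to $U$. Take $z\in I$ of order $Q+1$. For a root of unity $\xi$ of that order, the eigenvalues of $z$ on $M$ are $\xi^{\pm1}$ in the first case and $\xi^{\pm1},\xi^{\pm2}$ in the second. Its eigenvalues on $U$ are their $q$th powers, and the two sets are disjoint. Hence $W'$ is the only $z$-invariant complement, and
\[
z\in C\leqslant S_{W'}\quad\Longrightarrow\quad\Nor_S(C)\leqslant S_{W'}.
\]
In the symplectic case we may assume $k\geqslant2$. Then $S_{W'}$ contains $\Cen_S(z)=\GU_k(Q)$, hence $\langle I,(Q+1)^k\rangle=\Sp_2(Q)^k$, and hence $\Sp_2(Q)\wr\Sy_k$. The last group is maximal in $S$ and does not contain $\GU_k(Q)$. In $\G_2(16)$, the group $S_{W'}\geqslant\langle I,\Cen_S(z)\rangle$ contains the maximal subgroup $I\times\SL_2(16)$. It then contains a torus normalizer $17^2.\mathrm{D}_{12}$, which does not lie in that maximal subgroup. In both cases $S_{W'}=S$.
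\end{proof}

\begin{lemma}\label{LemTransitive}
Let $n=2m$ with $(m,q)\neq(2,2)$, and let $\mu\leqslant H\leqslant\Gamma$ with $H$ nonsolvable and transitive on $\Omega$. Suppose that $H$ stabilizes $\{U,W\}$ with $q$ even, or normalizes $\Sp(V_0)$, or stabilizes $U$. Then either $H^{(\infty)}=P.S$ with $P$ and $S$ as in Theorem~$\ref{Thm}${\rm(b)}, or, up to conjugacy, $H$ contains a group $D$ defining a pair in Table~$\ref{Tab}$ with $D^{(\infty)}=H^{(\infty)}$.
\end{lemma}

\begin{proof}
\emph{Case 1: $q$ is even and $H$ stabilizes $\{U,W\}$.} The group $H_U$ has at most two orbits on $\Omega$, of equal size. The projection of $\Omega$ along $W$ onto the points of $U$ has fibres of equal size, and the number of these points is odd. So $H_U$ is transitive on them, and $S=H^{(\infty)}\leqslant T$ is natural over some $\bbF_{q^{2b}}$ by Theorem~\ref{ThmHering}.

The self-adjoint $S$-endomorphisms of $V$ that preserve $U$ and $W$ form a field normalized by $H$. Restriction identifies it with $\End_S(U)=\bbF_{q^{2b}}$. Thus $b=1$ and $q\in\{2,4\}$ by Lemma~\ref{LemTrace}. Now $H\leqslant\Nor_T(S)\langle\phi,\gamma\rangle$, and $|\Nor_T(S):S|$ is odd by (S3). After conjugation, a Sylow $2$-subgroup of $H/S$ is therefore $SC/S$ with $C\leqslant\langle\phi,\gamma\rangle$. It is transitive on the $q$ orbits of $S$, and Lemma~\ref{LemLevi} supplies $D$.

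\emph{Case 2: $H$ normalizes $\Sp(V_0)$.} Here $H$ permutes the scalar multiples of $V_0$, and so acts on the projective space of $V_0$. A unit vector $x+\zeta y$ lies in the $F$-span of just one $2$-subspace of $V_0$, namely $\langle x,y\rangle$. Hence $H$ is transitive on the nondegenerate $2$-subspaces of $V_0$.

The incidence matrix $\Lambda$ of points against these subspaces satisfies $\Lambda\Lambda^{\mathsf T}=q^{2m-2}I+\Theta$, where $\Theta$ is the adjacency matrix of non-perpendicularity. The row sums of $\Theta$ are $q^{2m-1}$, and $\Theta^2-q^{2m-2}I$ is a multiple of the all-one matrix. So the eigenvalues of $\Theta$ lie in $\{q^{2m-1},\pm q^{m-1}\}$, and $\Lambda$ has full row rank. It follows that $H$ has no more orbits on rows than on columns (Block's lemma~\cite{Block}), so $H$ is transitive on the points of $V_0$. As $q^3$ divides $|H|$, Theorem~\ref{ThmHering} shows that $S=H^{(\infty)}$ is natural on $V_0$ or is $\G_2(2)'$.

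Let $E$ be the field $\End_S(V_0)$, extended $F$-linearly to $V$. It is normalized by $H$. For $e\in E$, the quadratic form $\beta_0(xe,x)$ is zero by Lemma~\ref{LemForm}, and polarizing shows that $e$ is self-adjoint. If $E\neq\bbF_q$, then $|E|=q^2$ with $q$ even, by Lemma~\ref{LemTrace}. An element of $E\setminus\bbF_q$ then has two eigenspaces on $V$, with eigenvalues outside $\bbF_q$. They are totally isotropic and are permuted by $H$, so Case~1 applies. If $E=\bbF_q$, then $S=\Sp(V_0)$ or $\G_2(q)'$, and Lemma~\ref{LemSp} supplies $D$. For $S=\G_2(2)'$, note that $H\leqslant\mu(\G_2(2)\times\langle\phi\rangle)$ and that $\mu$, being of odd order, fixes both orbits of $S$.

\emph{Case 3: $H$ stabilizes $U$.} By Lemma~\ref{LemRadical}, $H$ is transitive on $M\setminus\{0\}$. Apply Theorem~\ref{ThmHering} to the group $S$ induced on $M$ by $H^{(\infty)}$. In its case~(c) we have $(m,q)=(2,3)$ and $S=\SL_2(5)$. Then $H\cap R\neq1$ since $27$ divides $|H|$, so $H\geqslant R$ by irreducibility, and Lemma~\ref{LemU43}(d) gives Row~19.

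Otherwise $S$ is natural over $\bbF_Q$, where $Q=q^{2b}$ and $m=ab$. Let $P=H^{(\infty)}\cap R$. If $P\neq1$, we obtain Rows~1--3 or the first alternative of the lemma. So let $P=1$, and identify $S$ with $H^{(\infty)}$. Then $H\cap R\leqslant\Cen_R(S)=1$ by Lemma~\ref{LemForm}, and $|H:S|$ divides $2bf(Q-1)$ by (S3).

We claim that $Q/q$ divides $|H:S|$. If $a=2$, this holds because $|S|_p=Q$ and $|\Omega|_p=Q^2/q$. If $a\geqslant3$, take $0\neq w\in M$, and let $U_0$ be the annihilator in $U$ of the $\bbF_Q$-span of $w$. The set $w$ splits into $Q$ cosets of $U_0$, and the norm is constant on each. The $Q/q$ cosets of norm $1$ are permuted transitively by $H_w$. The group $S_w$ centralizes $U/U_0$, so it acts on the $Q$ cosets by translations. Being perfect, it acts trivially. Hence $Q/q$ divides $|H_w:S_w|=|H:S|$, as claimed.

Thus $q^{2b-1}$ divides $2bf$. By~\eqref{EqnKey}, $b=1$ and $q\in\{2,4\}$, and so $|H:S|_2=2f$. By Sylow's theorem, a conjugate of $H$ contains a complement $D$ to $R$ in $R{:}S\langle\phi\rangle$, where $S$ now denotes the standard copy in $T$. For $S=\SL_3(4)$ or $\G_2(4)$, this $D$ defines Row~5 or~17. In the other cases $D$ stabilizes the unique complement given by Lemma~\ref{LemSplit} for $D^{(\infty)}$, and so is $R$-conjugate to $S\langle\phi\rangle$.
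\end{proof}

\begin{proof}[Proof of necessity in Theorem~$\ref{Thm}$]
Let $G=HK$. By Lemma~\ref{LemBasic}(b) we may assume $HL=KL=G$, since passing to $H^*$ and $K^*$ does not change the solvable residuals. Then
\begin{equation}\label{EqnCover}
(H\cap Z)L=(K\cap Z)L=Z\quad\text{whenever }L\leqslant Z\leqslant G.
\end{equation}
Maximal subgroups $A\geqslant H$ and $B\geqslant K$ do not contain $L$, so they are as in Theorem~\ref{ThmLPS}. Both are nonsolvable. This excludes $n=3$, $(n,q)=(4,2)$ and the pair $(\PSL_3(4),\Pa_1)$. By Lemma~\ref{LemBasic}(c), we may conjugate $X$ and $Y$ independently within $Z$.

\smallskip
\emph{Step 1: if $B=\N_1$, then $K^{(\infty)}=\SU_{n-1}(q)$, or $n=4$, $q\in\{3,5\}$ and $K^{(\infty)}=J$.}
We have $B=(H\cap B)K$. The group $H$ does not contain $B^{(\infty)}$, for otherwise $G=BH$ would put the normal closure of $B^{(\infty)}$ inside $H$. Suppose that $K$ does not contain $B^{(\infty)}$ either. Modulo the solvable radical of $B$, we get a factorization with socle $\PSU_{n-1}(q)$ in which neither factor contains the socle.

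As $n-1$ is odd and $K$ is nonsolvable, Lemma~\ref{LemBasic}(b) and Theorem~\ref{ThmLPS} give $(n-1,q)=(3,3)$, $(3,5)$ or $(9,2)$. In the first two cases $K^{(\infty)}=J$, because the proper subgroups of $\PSL_2(7)$ are solvable and no proper subgroup of $\A_7$ has order divisible by $63$. In the third case $19\cdot43$ divides $|G:A|$ and hence $|K|$. This is impossible, since it divides neither $|\J_3|$ nor $|\Pa_1[\PSU_9(2)]|$.

\smallskip
\emph{Step 2: $K^{(\infty)}=\SU_{n-1}(q)$, and $H$ lies in a group of one of the three types in Theorem~$\ref{ThmLPS}${\rm(a)}.}
The preimage of $H$ in $\Gamma$ is transitive on $\Omega$, so Lemma~\ref{LemTransitive} applies. Its first alternative gives part~(b) of the theorem. Its second gives $Z$, $X$ and $Y$ as in~\eqref{EqnPair}, where $X\leqslant H$ and we choose $v$ so that $Y^{(\infty)}=K^{(\infty)}$. If $Z=L$, then $Y=K^{(\infty)}$. In the other rows that arise, $Z/L$ is a $2$-group, $|\N_1[L]:K^{(\infty)}|$ is odd, and $Y/K^{(\infty)}$ is a Sylow $2$-subgroup of $\N_1[Z]/K^{(\infty)}$. So $K$ contains a conjugate of $Y$ by~\eqref{EqnCover}.

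\smallskip
\emph{Step 3: $B=\N_1$ and $K^{(\infty)}=J$.}
Here $|K|_p=q$, while the normalizer of $\PSp_4(q)$ has index divisible by $q^2$. So $A=\Pa_2$, and $K$ is transitive on lines. By Lemma~\ref{LemLines}, $K\geqslant\Nor_Z(J)$ for some $Z\leqslant G$ with $Z/L=\langle\delta\rangle$ or $\langle\delta^2,\delta\phi\rangle$. By Case~3 of Lemma~\ref{LemTransitive} and the irreducibility of $R$, the group $H^{(\infty)}$ is $A^{(\infty)}$ or $3^4{:}\A_5$. The latter would force $G/L\leqslant\langle\delta^2,\phi\rangle$, so $H^{(\infty)}=A^{(\infty)}$.

If $q=3$, then $A^{(\infty)}=\Pa_2[L]$. If $q=5$, then taking determinants on $U$ gives
\[
\Pa_2[\Aut(L)]/A^{(\infty)}=\langle d,\phi\mid d^8=\phi^2=1,\ d^\phi=d^5\rangle,
\]
where $d$ maps to $\delta$. So $\Pa_2[Z]/A^{(\infty)}$ is $\langle d\rangle$ or $\langle d\phi\rangle$, a cyclic group of order $8$. In both cases~\eqref{EqnCover} yields $H\geqslant\Pa_2[Z]$, and we obtain Row~11 or~13.

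\smallskip
\emph{Step 4: $L=\PSU_4(3)$ and $A\cap L=\PSL_3(4)$.}
Since $7$ divides $|G:B|$, the nonsolvable group $H\cap L$ is $\PSL_3(4)$ or $\PSL_2(7)$. Since $81$ divides $|G:A|$, it divides $|K\cap L|$. If $B\cap L=\PSp_4(3)$, then $9$ divides $|H|$, so $H\cap L=\PSL_3(4)$. Also $K\cap L=\PSp_4(3)$, as the proper subgroups of $\PSp_4(3)$ of order divisible by $81$ are solvable. This is Row~10.

Let $B=\Pa_2$. Then $K\cap R\neq1$, and so $K^{(\infty)}=3^4{:}\A_6$ or $3^4{:}\A_5$. Suppose that $H\cap L=\PSL_3(4)$. In the first case, Lemma~\ref{LemU43}(b) and~\eqref{EqnCover} give Row~12. In the second, $G/L$ lies in both four-groups and is nontrivial by Lemma~\ref{LemU43}(b). So $G=L\langle\delta^2\rangle$, and we have Row~9.

Suppose that $H\cap L=\PSL_2(7)$. All involutions of $L$ are conjugate, so each fixes a line. The orbits of $H\cap L$ on the $112$ lines have equal length, which therefore divides $\gcd(112,84)=28$. Hence $|H:H\cap L|\geqslant4$, and $\Cen_H(H\cap L)$ is a nontrivial normal $2$-subgroup of $H$. An element of order $7$ has centralizer $7\times4$ in $\Aut(L)$, where the factor $4$ consists of homologies with a common centre. So $H$ fixes this centre, and Step~3 applies with $H$ and $K$ interchanged. The theorem is now proved for $n=4$.

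\smallskip
\emph{Step 5: $q=2$, $n=2m\in\{6,12\}$, and $A^{(\infty)}$ is $\PSU_4(3)$, $\M_{22}$ or $\Suz$.}
Here $|G:L|\leqslant2$, and $K^{(\infty)}=B\cap L$ by Step~1. If $H\geqslant A^{(\infty)}$, we have Row~14 or~16. Otherwise we show that Step~2 applies. The possibilities for $H$ are as follows.
\begin{itemize}
\item If $A^{(\infty)}=\PSU_4(3)$, then $A=H(A\cap B)$ with $(A\cap B)^{(\infty)}=3^4{:}\A_5$ by Lemma~\ref{LemSporadic}. The theorem for $n=4$ gives $H^{(\infty)}=\PSL_3(4)$ or $\PSU_3(3)$.
\item If $A^{(\infty)}=\M_{22}$, then $336$ divides $|H\cap L|$, so $H\cap L=\PSL_3(4)$ or $2^3{:}\SL_3(2)$.
\item If $A^{(\infty)}=\Suz$, then $5\cdot7\cdot13$ divides $|H\cap L|$, so $H\cap L=\G_2(4)$.
\end{itemize}
If $H\cap L=2^3{:}\SL_3(2)$, then $H$ stabilizes the fixed space of the subgroup $2^3$. By transitivity, neither this space nor its perpendicular space contains a unit vector. So it is a totally isotropic $m$-space.

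Let $H^{(\infty)}=\PSL_3(4)$ or $\G_2(4)$, so that $S=\SL_3(4)$ or $\G_2(4)$ acts on $V$. The nontrivial irreducible $FS$-modules of dimension at most $n$ are the natural module, its dual and their twists. They have dimension $m$, and none is isomorphic to its twisted dual. Hence $V$ has exactly two composition factors, and they are not isomorphic. So $V$ has one or two proper nonzero submodules. These are totally isotropic $m$-spaces by Lemma~\ref{LemForm}, and $H$ permutes them.

Let $H^{(\infty)}=\PSU_3(3)\cong\G_2(2)'$. Its only nontrivial irreducible $2$-modular module of dimension at most $6$ is the natural one, which carries a unique nonzero invariant Hermitian form over $F$. So we may take $H^{(\infty)}\leqslant\Sp(V_0)$. The preimage of $H$ permutes the three irreducible $\bbF_2H^{(\infty)}$-submodules $\lambda V_0$ of $V$, and therefore normalizes $\Sp(V_0)$.

\smallskip
\emph{Step 6: $L=\PSU_9(2)$, $A\cap L=\J_3$ and $B=\Pa_1$.}
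The index $|G:B|=43605$ is divisible by $17\cdot19$, which divides the order of no proper subgroup of $\J_3$. So $H\geqslant\J_3$. From $B=(A\cap B)K$ and $A\leqslant\J_3.2$ we get
\[
|B\cap L:K\cap L|=|B:K|\leqslant|A\cap B|\leqslant2|\J_3|/43605=2304.
\]
The least index of a proper subgroup of $\SU_7(2)$ is $2709$, and $\SU_7(2)$ is irreducible on the Frattini quotient $2^{14}$ of $2^{1+14}$. Hence $K\geqslant B\cap L=2^{1+14}{:}\SU_7(2)$, and we have Row~15. This exhausts Theorem~\ref{ThmLPS}.
\end{proof}

\begin{remark}
The groups $S=\SL_3(4)$ and $\G_2(4)$ are true exceptions to Lemma~\ref{LemSplit}, since $\Ho(S,R)\neq0$ for both.

For $\SL_3(4)$ we have $R\otimes_{\bbF_2}F\cong\Hom_F(M,U)$. The quadratic forms on $M$ make up a module with submodule $U$ (the squares) and quotient $M$ (the polar forms). It does not split, because $\SL_2(4)$ preserves no nonzero quadratic form on $F^2$.

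For $\G_2(4)$, take the copy in $\Suz<\PSU_{12}(2)$, and suppose that it stabilizes a decomposition $V=U\oplus W$. Then $U$ and $W$ are nonisomorphic irreducible modules for its subgroup $\J_2$. So $\langle\G_2(4),\J_2.2\rangle=\Suz$ stabilizes $\{U,W\}$, which is impossible as $11$ does not divide $|\GL_6(4)|$. By Step~5, this copy of $\G_2(4)$ thus gives a non-Levi complement.

In both cases $\phi$ fixes a nonzero element of the $2$-group $\Ho(S,R)$. As $\Cen_R(S)=1$, the normalizer in $R{:}S\langle\phi\rangle$ of a corresponding complement is a group $D$ as in Lemma~\ref{LemComplement} that lies in no Levi complement.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alperin}
J. L. Alperin, Projective modules for $\SL(2,2^n)$, \emph{J. Pure Appl. Algebra}, 15 (1979), 219--234.

\bibitem{AG}
J. L. Alperin and D. Gorenstein, A vanishing theorem for cohomology, \emph{Proc. Amer. Math. Soc.}, 32 (1972), 87--88.

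\bibitem{Block}
R. E. Block, On the orbits of collineation groups, \emph{Math. Z.}, 96 (1967), 33--49.

\bibitem{BHR}
J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, Cambridge, 2013.

\bibitem{BL}
T. C. Burness and C. H. Li, On solvable factors of almost simple groups, \emph{Adv. Math.}, 377 (2021), 107499.

\bibitem{CK}
P. J. Cameron and W. M. Kantor, $2$-transitive and antiflag transitive collineation groups of finite projective spaces, \emph{J. Algebra}, 60 (1979), 384--422.

\bibitem{CPS}
E. Cline, B. Parshall and L. Scott, Cohomology of finite groups of Lie type, I, \emph{Publ. Math. IH\'ES}, 45 (1975), 169--191.

\bibitem{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{FLLWXZ}
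T. Feng, C. H. Li, C. Li, L. Wang, B. Xia and H. Zou, A complete classification of solvable factors of almost simple groups, arXiv:2407.12416.

\bibitem{GGP}
M. Giudici, S. P. Glasby and C. E. Praeger, Subgroups of classical groups that are transitive on subspaces, arXiv:2012.07213.

\bibitem{GLWX}
R. M. Guralnick, C. H. Li, L. Wang and B. Xia, Factorizations of almost simple groups with applications, arXiv:2402.18373.

\bibitem{Hering}
C. Hering, Transitive linear groups and linear groups which contain irreducible subgroups of prime order, II, \emph{J. Algebra}, 93 (1985), 151--164.

\bibitem{ModAtlas}
C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Clarendon Press, Oxford, 1995.

\bibitem{KL}
P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{LWX}
C. H. Li, L. Wang and B. Xia, The exact factorizations of almost simple groups, arXiv:2012.09551 (the early version cited in~\cite{LWX-Unitary}).

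\bibitem{LWX-Linear}
C. H. Li, L. Wang and B. Xia, Factorizations of almost simple linear groups, arXiv:2106.03109.

\bibitem{LWX-Unitary}
C. H. Li, L. Wang and B. Xia, Factorizations of almost simple unitary groups, arXiv:2106.04278.

\bibitem{LX}
C. H. Li and B. Xia, Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups, \emph{Mem. Amer. Math. Soc.}, 279 (2022), no.~1375.

\bibitem{Liebeck}
M. W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc. (3)}, 54 (1987), 477--516.

\bibitem{LPS1990}
M. W. Liebeck, C. E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.}, 86 (1990), no.~432.

\bibitem{LPS1996}
M. W. Liebeck, C. E. Praeger and J. Saxl, On factorizations of almost simple groups, \emph{J. Algebra}, 185 (1996), 409--419.

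\bibitem{LPS2010}
M. W. Liebeck, C. E. Praeger and J. Saxl, Regular subgroups of primitive permutation groups, \emph{Mem. Amer. Math. Soc.}, 203 (2010), no.~952.

\bibitem{Wielandt}
H. Wielandt, Zusammengesetzte Gruppen: H\"olders Programm heute, in \emph{The Santa Cruz Conference on Finite Groups (1979)}, pp.~161--173.

\end{thebibliography}
\end{document}
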